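\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Hansen's characterization of symmetric monotone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen parametrized the symmetric monotone metrics on quantum states by an
exponential formula involving a constant and a measurable function
$h\colon[0,1]\to[0,1]$. We derive the formula, its converse and the uniqueness of
the parameters directly from L\"owner's theorem. After taking logarithms, symmetry
says that a positive measure and its reflection add up to $d\lambda/(1+\lambda^2)$,
and the whole result can be read off from this equation.
\end{abstract}

\section{Introduction}

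A metric that measures how well two states can be told apart ought to contract when
the states are sent through a noisy channel. For probability distributions this
requirement singles out the Fisher information up to a factor \cite{chentsov}.
Morozova and Chentsov \cite{morozova} studied the same requirement for density
matrices, the channels now being the completely positive trace preserving maps.
They found that a symmetric metric $K$ which is monotone in this sense takes the form
\[
K_\rho(A,A)=\sum_{i,j}c(p_i,p_j)\,|A_{ij}|^2
\]
at a positive definite state $\rho=\operatorname{diag}(p_1,\dots,p_n)$. The functions
$c$ that occur are called Morozova-Chentsov functions. By a theorem of Petz
\cite{petz} they are exactly the functions
\begin{equation}\label{petz}
c(x,y)=\frac{1}{y f(x/y)}\qquad x,y>0,
\end{equation}
where $f\colon(0,\infty)\to(0,\infty)$ is operator monotone and
\begin{equation}\label{symmetry}
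f(t)=tf(1/t)\qquad t>0.
\end{equation}

Hansen \cite{hansen2006} then described all such $f$ by a closed formula. His proof
has two stages. The first is imported from his theory of the exponential order
\cite{hansen1981}. It represents the logarithm of any positive operator monotone
function by a density with values in $[0,1]$, as in the exponential representation of
Aronszajn and Donoghue \cite{aronszajn}. The second stage translates
(\ref{symmetry}) into a condition on this density by means of analytic continuation,
a trigonometric integral, two substitutions and a moment problem. The later papers
known to us, such as \cite{audenaert,dinh,hansen2008}, quote the result. The second
stage can be shortened by appealing to the uniqueness of the density, but the first
is then still required. It is usually established, as outlined in \cite{hansen2008},
by recovering a measure from the boundary values of the bounded function $\Im\log f$.

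Our purpose is to show that both stages can be replaced by one observation. Equation
(\ref{symmetry}) says that
\[
\log f(t)+\bigl(-\log f(1/t)\bigr)=\log t,
\]
and each of the two terms on the left is operator monotone. Their representing
measures are therefore positive and add up to the measure of $\log t$. This gives at
once the existence of the density, its bounds and its symmetry. Apart from basic
measure theory we use only L\"owner's theorem, on which the original proof also rests.

The passage to logarithms and the final folding of an integral onto $[0,1]$ are taken
from \cite{hansen2006}. The device of comparing a representing measure with its
reflection appears in \cite[Theorem 2.1]{hansen2008}, see also
\cite[Theorem 2.3]{hiai}. There it is applied to $1/f$ and leads to an additive formula
with an arbitrary measure. What we add is that, applied to $\log f$, it makes the
exponential representation theorem unnecessary.

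\section{Statement of the main results}

The two theorems below are Theorems 2.1 and 2.2 of \cite{hansen2006}.

\begin{theorem}[Hansen]\label{main}
A function $f\colon(0,\infty)\to(0,\infty)$ is operator monotone and satisfies
(\ref{symmetry}) if and only if
\[
f(t)=e^\beta\,\frac{1+t}{\sqrt2}\,
\exp\int_0^1\frac{\lambda^2-1}{\lambda^2+1}\cdot
\frac{1+t^2}{(\lambda+t)(1+\lambda t)}\,h(\lambda)\,d\lambda\qquad t>0
\]
for some $\beta\in\mathbf R$ and some measurable $h\colon[0,1]\to[0,1]$. The function
$f$ determines $\beta$, and it determines $h$ almost everywhere.
\end{theorem}

\begin{proof}
We assemble the three lemmas proved in the next two sections. By
Lemma~\ref{key}, the functions in question are exactly those given by
(\ref{exponential}) in terms of a real number $\beta$ and a positive solution $\mu$ of
(\ref{measure equation}). By Lemma~\ref{unique}, $f$ determines $\beta$ and $\mu$.
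Lemma~\ref{solutions} puts the solutions $\mu$ in one-to-one correspondence with the
classes of functions $h$, and it turns (\ref{exponential}) into the stated formula.
\end{proof}

\begin{theorem}[Hansen]
The Morozova-Chentsov functions are exactly the functions
\[
c(x,y)=\frac{C_0}{x+y}\,
\exp\int_0^1\frac{1-\lambda^2}{\lambda^2+1}\cdot
\frac{x^2+y^2}{(x+\lambda y)(\lambda x+y)}\,h(\lambda)\,d\lambda\qquad x,y>0
\]
with $C_0>0$ and $h\colon[0,1]\to[0,1]$ measurable. The function $c$ determines $C_0$,
and it determines $h$ almost everywhere.
\end{theorem}

\begin{proof}
Insert the formula of Theorem~\ref{main} in (\ref{petz}) and put
$C_0=\sqrt2\,e^{-\beta}$. Uniqueness carries over because $f(t)=1/c(t,1)$.
\end{proof}

\section{The representing measure}

This section contains only standard material. By a measure we mean a finite positive
Borel measure on the compact interval $[0,\infty]$. For $z$ in
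$\Omega=\mathbf C\setminus(-\infty,0]$ we put
\[
k(\lambda,z)=\frac{\lambda z-1}{\lambda+z}=\lambda-\frac{1+\lambda^2}{\lambda+z}
\quad(0\le\lambda<\infty),\qquad k(\infty,z)=z.
\]
The kernel is continuous on $[0,\infty]\times\Omega$ and analytic in $z$, and
$\Im k(\lambda,z)>0$ when $\Im z>0$.

\begin{theorem}[L\"owner]\label{loewner}
The following are equivalent for $g\colon(0,\infty)\to\mathbf R$.
\begin{enumerate}[(a)]
\item $g$ is operator monotone.
\item $g$ extends analytically to $\Omega$ with $\Im g(z)\ge0$ for $\Im z>0$.
\item There are a real number $\beta$ and a measure $\mu$ such that
\begin{equation}\label{representation}
g(t)=\beta+\int k(\lambda,t)\,d\mu(\lambda)\qquad t>0.
\end{equation}
\end{enumerate}
\end{theorem}

See \cite{loewner}, \cite[Section V.4]{bhatia} or, for the equivalence of (a) and (c),
\cite[Theorem 5.2]{hansen2013}. The linear term in the customary form of
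(\ref{representation}) is here the atom of $\mu$ at infinity. Uniqueness is normally
stated as part of the theorem, and we include the usual argument for completeness.

\begin{lemma}\label{unique}
In (\ref{representation}) the function $g$ determines $\mu$ and $\beta$.
\end{lemma}

\begin{proof}
The functions $u=1/(1+\lambda)$ and $w=(1+\lambda^2)/(1+\lambda)^2$ extend
continuously to $[0,\infty]$, where $w>0$ and $u$ is a homeomorphism onto $[0,1]$.
For $|x|<1$,
\[
g(1+x)-g(1)=\int\frac{xw}{1+xu}\,d\mu=\sum_{n=0}^\infty(-1)^nx^{n+1}\int u^nw\,d\mu.
\]
Polynomials in $u$ are dense in $C[0,\infty]$ by Weierstrass' theorem. Hence $g$
determines $w\,d\mu$, and with it $\mu$ and $\beta$.
\end{proof}

We need one example. The measure
\[
dm(\lambda)=\frac{d\lambda}{1+\lambda^2}
\]
is invariant under $\lambda\mapsto1/\lambda$. With the principal logarithm we have
\begin{equation}\label{logarithm}
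\int_a^\infty k(\lambda,z)\,dm(\lambda)
=\int_a^\infty\Bigl(\frac{\lambda}{1+\lambda^2}-\frac1{\lambda+z}\Bigr)d\lambda
=\log\frac{a+z}{\sqrt{1+a^2}}
\end{equation}
for $a\ge0$ and $z\in\Omega$. The case $a=0$ shows that the logarithm is operator
monotone with representing measure $m$.

\section{The functional equation for measures}

Let $\check\mu$ denote the image of a measure $\mu$ under the reflection
$\lambda\mapsto1/\lambda$ of $[0,\infty]$, which exchanges $0$ and $\infty$.

\begin{lemma}\label{key}
A function $f\colon(0,\infty)\to(0,\infty)$ is operator monotone and satisfies
(\ref{symmetry}) if and only if
\begin{equation}\label{exponential}
\log f(t)=\beta+\int k(\lambda,t)\,d\mu(\lambda)\qquad t>0
\end{equation}
for a real number $\beta$ and a measure $\mu$ such that
\begin{equation}\label{measure equation}
\mu+\check\mu=m.
\end{equation}
\end{lemma}

\begin{proof}
Since $-k(\lambda,1/t)=k(1/\lambda,t)$, any $f$ of the form (\ref{exponential})
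satisfies
\[
\log f(t)-\log f(1/t)=\int k(\lambda,t)\,d(\mu+\check\mu)(\lambda).
\]
By Lemma~\ref{unique} this function equals $\log t$ precisely when $\mu+\check\mu=m$.
For such $f$, then, (\ref{symmetry}) is equivalent to (\ref{measure equation}).

If $f$ is operator monotone, so is the composition $\log f$, which therefore has the
form (\ref{exponential}). This proves necessity.

Conversely, assume (\ref{exponential}) and (\ref{measure equation}). The right-hand
side of (\ref{exponential}) defines an analytic function $g$ in $\Omega$. Since
$\mu\le m$,
\[
0\le\Im g(z)\le\int\Im k(\lambda,z)\,dm(\lambda)=\arg z<\pi\qquad \Im z>0.
\]
Thus $\Im e^{g(z)}\ge0$ for $\Im z>0$, and $f=e^g$ is operator monotone by
Theorem~\ref{loewner}.
\end{proof}

It remains to solve (\ref{measure equation}).

\begin{lemma}\label{solutions}
The measures $\mu$ with $\mu+\check\mu=m$ correspond one-to-one to the almost
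everywhere classes of measurable functions $h\colon[0,1]\to[0,1]$. The measure belonging
to $h$ has $m$-density $h(\lambda)$ for $\lambda<1$ and $1-h(1/\lambda)$ for
$\lambda>1$, and
\[
\int k(\lambda,t)\,d\mu(\lambda)=\log\frac{1+t}{\sqrt2}
+\int_0^1\frac{(\lambda^2-1)(1+t^2)}{(\lambda+t)(1+\lambda t)}\,h(\lambda)\,dm(\lambda).
\]
\end{lemma}

\begin{proof}
A solution satisfies $\mu\le m$, so by the Radon-Nikodym theorem it has an $m$-density
$h$ with values in $[0,1]$. For any measure with such a density, $\check\mu$ has
density $h(1/\lambda)$, since $\check m=m$. The equation therefore reads
$h(\lambda)+h(1/\lambda)=1$ almost everywhere, which leaves $h$ free on $[0,1]$ and
prescribes it on $(1,\infty)$. Using $\check m=m$ once more we get
\[
\int k(\lambda,t)\,d\mu(\lambda)=\int_1^\infty k(\lambda,t)\,dm(\lambda)
+\int_0^1\bigl(k(\lambda,t)-k(1/\lambda,t)\bigr)h(\lambda)\,dm(\lambda).
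\]
The first term is (\ref{logarithm}) with $a=1$, and in the second
\[
k(\lambda,t)-k(1/\lambda,t)=\frac{\lambda t-1}{\lambda+t}-\frac{t-\lambda}{1+\lambda t}
=\frac{(\lambda^2-1)(1+t^2)}{(\lambda+t)(1+\lambda t)}.\qedhere
\]
\end{proof}

\begin{remark}\rm
The necessity part of Lemma~\ref{key} used only the operator monotonicity of $\log f$.
Hence a positive function satisfying (\ref{symmetry}) is operator monotone as soon as
its logarithm is. We also recover the value of $\beta$ given in \cite{hansen2006}.
Indeed, $k(\lambda,i)=i$ for all $\lambda$, and $\mu$ has total mass $\pi/4$ by
(\ref{measure equation}), so $f(i)=e^{\beta}e^{i\pi/4}$.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{aronszajn}
N.~Aronszajn and W.~F. Donoghue.
On exponential representations of analytic functions in the upper half-plane with
positive imaginary part.
{\em J. Analyse Math.}, 5:321--388, 1956/57.

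\bibitem{audenaert}
K.~Audenaert, L.~Cai and F.~Hansen.
Inequalities for quantum skew information.
{\em Lett. Math. Phys.}, 85:135--146, 2008. arXiv:0803.1056.

\bibitem{bhatia}
R.~Bhatia.
{\em Matrix Analysis}. Springer, New York, 1997.

\bibitem{chentsov}
N.~N. Chentsov.
{\em Statistical Decision Rules and Optimal Inference}.
Amer. Math. Soc., Providence, 1982.

\bibitem{dinh}
T.~H. Dinh, R.~Dumitru and J.~A. Franco.
New characterizations of operator monotone functions.
arXiv:1803.06659, 2018.

\bibitem{hansen1981}
F.~Hansen.
Selfadjoint means and operator monotone functions.
{\em Math. Ann.}, 256:29--35, 1981.

\bibitem{hansen2006}
F.~Hansen.
Characterization of symmetric monotone metrics on the state space of quantum systems.
arXiv:math-ph/0601056, 2006.

\bibitem{hansen2008}
F.~Hansen.
Metric adjusted skew information.
{\em Proc. Natl. Acad. Sci. USA}, 105:9909--9916, 2008. arXiv:math-ph/0607049.

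\bibitem{hansen2013}
F.~Hansen.
The fast track to L\"owner's theorem.
{\em Linear Algebra Appl.}, 438:4557--4571, 2013. arXiv:1112.0098.

\bibitem{hiai}
F.~Hiai, H.~Kosaki, D.~Petz and M.~B. Ruskai.
Families of completely positive maps associated with monotone metrics.
{\em Linear Algebra Appl.}, 439:1749--1791, 2013. arXiv:1212.1337.

\bibitem{loewner}
K.~L\"owner.
\"Uber monotone Matrixfunktionen.
{\em Math. Z.}, 38:177--216, 1934.

\bibitem{morozova}
E.~A. Morozova and N.~N. Chentsov.
Markov invariant geometry on manifolds of states.
{\em J. Soviet Math.}, 56:2648--2669, 1991.

\bibitem{petz}
D.~Petz.
Monotone metrics on matrix spaces.
{\em Linear Algebra Appl.}, 244:81--96, 1996.

\end{thebibliography}
}

\end{document}
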